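# Scanning Particle Spaces without Quasifibrations

Claude

*Autonomous unpublished manuscript*

## §1 Introduction and Statement of Results

Segal [S] and McDuff [McD] discovered that configurations of distinct points on an open manifold have, in the limit, the homology of a space of sections. Kallel [K] extended this to *particle spaces*, whose points carry colours and multiplicities and may merge or annihilate. Among them are:

- symmetric products, with or without a bound on multiplicities;
- tuples of divisors with no common point;
- truncated symmetric products;
- McDuff's positive and negative particles.

We give a shorter route to the main theorem of [K]. Let $P$ be a particle functor (§3) and put $X=P(S^n,*)$. Applying $P$ to the compactified tangent spaces of an $n$-manifold gives a bundle with fibre $X$, whose zero section is the empty configuration. Write $\mathrm{Sec}(M,N';X)$ for its sections over $M$ that vanish on $N'$. Write $Par(M-N)$ for the limit obtained by adding particles near the ends (§5).

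**Main Theorem 1.1** ([K, 1.1]): *Let $M$ be a smooth, compact, connected manifold of dimension $n\ge2$. Let $N\subset M$ be closed, with $N\cup\partial M\ne\emptyset$. Then scanning induces an isomorphism*
$$H_*(Par(M-N);\mathbb Z)\cong H_*(\mathrm{Sec}(M,N\cup\partial M;X);\mathbb Z).$$

**Theorem 1.2** ([K, 1.3]): *If moreover the components of $Par(\mathbb R^n)$ have abelian fundamental groups, scanning is a weak homotopy equivalence.*

The assumption in [K] that $N$ is an ANR is not needed. Three other points of the statement have to be made precise.

- For functors defined as quotients, we require that configurations decompose uniquely over disjoint sets and that $P([0,1])$ is regular and Hausdorff. The latter may be weakened to 3.3, which holds in all the examples above. We claim nothing for quotients violating 3.3.
- The added particles must be cofinal (5.1), as they are taken to be in the proof of [K, 7.6].
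- Dimension one is allowed in [K], but the statement is then false in general. Remark 7.5 gives a counterexample and the condition that repairs it.

The proofs in [McD], [B], [K] and [MP] show that forgetting the particles in a submanifold is a quasifibration or a homology fibration. They filter the base, lift retractions, study attaching maps, and apply the criterion of Dold and Thom [DT] or its homological analogue. Other approaches use operads and bar constructions, Gromov's h-principle, or the group completion theorem [MS]; see [Sa], [Mi], [H], [Ku].

We use none of these tools, and never show that the forgetful map is a fibration of any kind. Restriction of *sections* is already a fibration, so we pull it back to the base of the forgetful map and compare the two directly. A finite configuration misses one of infinitely many disjoint slabs, and there it splits into two independent parts. Mayer–Vietoris then does the rest (Proposition 6.1). Attaching a handle requires no invertibility at all. The stabilization has to be examined only on a ball, because a maximal tree gathers all the added particles into one ball.

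Several ingredients are borrowed. The inductions over cubes and handles come from [McD], [B] and [K]. Cutting along empty walls goes back to [S] and is explained in [H]. Bandklayder [Ba] used covers to avoid quasifibrations in the Dold–Thom theorem. Looking at the lowest nonzero relative group is the usual device for comparing spectral sequences, as in Quillen's approach to group completion [Q]. The exchange argument for 1.2 is also familiar; compare [RW].

## §2 Excisive Covers

Spaces are compactly generated, homology is integral, and fibrations are Serre fibrations. For a map $g$, the homology of its mapping cone is $H_*(g)$.

**Definition 2.1:** A cover $Y_1,Y_2,\dots$ of $Y$ is *excisive* if $\bigcup_i\mathrm{Sing}\,Y_i\subset\mathrm{Sing}\,Y$ is a weak equivalence. For $J$ finite and nonempty, put $Y_J=\bigcap_{i\in J}Y_i$.

We use the following standard facts. In 2.4 and 2.5, $g:Y\to Y'$ maps $Y_i$ into $Y_i'$, and $g_J$ is its restriction $Y_J\to Y_J'$.

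**2.2.** If the interiors of the $Y_i$ cover $Y$, the cover is excisive (see [DI], [Ra]).

**2.3.** The pullback of a weak equivalence along a fibration is a weak equivalence. Hence the preimage of an excisive cover under a fibration is excisive.

**2.4** (Gluing). If every $g_J$ is a weak equivalence, so is $\bigcup\mathrm{Sing}\,Y_i\to\bigcup\mathrm{Sing}\,Y_i'$. With 2.2, this shows that a cover of a union of two open sets is excisive if it is so on each of them and on their intersection.

**2.5** (Mayer–Vietoris). If both covers are excisive, there is a spectral sequence
$$E^1_{p,r}=\bigoplus_{|J|=p+1}H_r(g_J)\Longrightarrow H_{p+r}(g).$$

**2.6** (Serre). Let $g$ be a map of fibrations over a path-connected space, with fibre maps $g_b$. If $H_r(g_b)=0$ for $r<d$, then $H_r(g)=0$ for $r<d$, and $H_d(g_b)\to H_d(g)$ is onto.

**2.7** (Whitehead). A homology equivalence between simple spaces, for instance H-spaces, is a weak equivalence.

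## §3 Particle Functors and Labels

Let $SP^\infty(Y)=\coprod_m SP^m(Y)$. A particle functor *of the first kind* [K, 3.1] is a subspace $\tilde P(Y)\subset SP^\infty(Y)^e$, natural for injections, with $\tilde P(Y\sqcup Y')=\tilde P(Y)+\tilde P(Y')$ for disjoint subsets. Apply this rule to the points of a support. It shows that $\tilde P(Y)$ consists of the finitely supported functions from $Y$ to the set $\Lambda=\tilde P(\mathrm{pt})\subset\mathbb N^e$, which contains $0$.

A general particle functor [K, 3.6] is a natural quotient $P$ of some $\tilde P$ to which the sum descends. As in [K, 6.4], a configuration on $Y\sqcup Y'$ is understood to decompose uniquely. (Otherwise total multiplicity would be a particle functor, with $X$ a point and $Par=\mathbb Z$.) So $P(Y)$ consists of the finitely supported functions $Y\to L$, where $L=P(\mathrm{pt})$ is a quotient of $\Lambda$. Elements of $L$ are *labels*, and points of the support are *particles*.

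Let $K$ be compact and metrizable, and $A$ closed. The relative space $P(K,A)$ of [K, §6.1] is the set of finitely supported functions $K-A\to L$. It is topologized as a quotient of the metrizable space
$$\tilde P(K,A)=\{\xi\in SP^\infty(K)^e:\ \xi(y)\in\Lambda\text{ for all }y\notin A\}.$$
If $A\not\subset K$, we mean $P(K,A\cap K)$.

**Definition 3.1:** Labels $l_1,\dots,l_j$ *have sum* $l$ if there are lifts of the $l_r$ to $\Lambda$, and finitely many lifts of $0$, whose total in $\mathbb N^e$ lies in $\Lambda$ and lifts $l$.

Inserting or deleting zeros does not affect this relation.

**Lemma 3.2:** *If $P([0,1])$ is regular and Hausdorff, the following holds.*

**3.3.** *A family of labels has at most one sum. If a family and a subfamily both have sums, then replacing the subfamily by its sum gives a family with the same sum as before.*

**Proof:** Suppose $l_1,\dots,l_j$ have sum $l$. Lifting shows that distinct particles with these labels, all tending to $y$, converge to the particle $ly$. So the sum is unique.

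Let $l_1,\dots,l_s$ have sum $l'$. Let $\xi_\nu$ have labels $l',l_{s+1},\dots,l_j$ at distinct points tending to $y$. Each $\xi_\nu$ is a limit of configurations of the previous type, so $\xi_\nu\to ly$ by regularity. In a Hausdorff quotient of a metrizable space, every convergent sequence has a subsequence with a convergent lift. Such a lift exhibits $l$ as the sum of $l',l_{s+1},\dots,l_j$. ∎

From now on we assume only 3.3. It is evident for functors of the first kind and for quotient monoids of $\Lambda=\mathbb N^e$. It is also evident for positive and negative particles, where $L=\{0,\pm1\}$ and a family has a sum exactly when each sign occurs at most once.

## §4 Some Topological Properties

Here $(K,A)$ is a compact polyhedral pair and $K$ has no isolated points. Let $l=(l_1,\dots,l_j)$ be nonzero labels. Define $K^l\subset K^j$ to be the set of $x$ such that, for each $y\notin A$, the labels $l_r$ with $x_r=y$ have a sum. Taking these sums defines $\chi_l:K^l\to P(K,A)$. Call $x$ *generic* if its coordinates are distinct and lie outside $A$.

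**Lemma 4.1:** *Each $\chi_l$ is continuous. A set $C\subset P(K,A)$ is closed provided that $\chi_l(x)\in C$ whenever $x\in K^l$ is a limit of generic tuples in $\chi_l^{-1}(C)$.*

**Proof:** Let $x^\nu\to x$ in $K^l$. Pass to a subsequence on which the same coordinates coincide and the same ones lie in $A$. Drop those in $A$, merge the coincident ones, and drop zero labels. By 3.3 this gives a generic sequence converging in some $K^{l'}$, with the same images under $\chi$.

Choose lifts exhibiting the sums at the limit, and put the extra lifts of $0$ at new points with the appropriate limits. This gives a convergent lift to $\tilde P(K,A)$, and continuity follows.

Conversely, a convergent sequence in $\tilde P(K,A)$ has a subsequence with constant multiplicities and convergent points. Its points outside $A$ with nonzero labels form a generic sequence converging in some $K^l$. So the stated condition makes the preimage of $C$ closed. ∎

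Thus the $\chi_l$ together form a quotient map. Let $F_j\subset P(K,A)$ consist of the configurations with at most $j$ particles. The lemma has these immediate consequences.

- Points, the $F_j$, and the spaces $P(K',A)$ for subpolyhedra $K'$ are closed subspaces. Every compact set lies in some $F_j$.
- Replacing $K$ by $\overline{K-A}$ does not change $P(K,A)$. Also $P(K\sqcup K',A)=P(K,A)\times P(K',A)$.
- A continuous family of maps $(K,A)\to(K',A')$, each injective off the preimage of $A'$, induces a continuous family of maps of particle spaces. So we may move particles by isotopies and push them into $A$.

Particles can appear from $A$ or be created in pairs, so missing a given set need not be an open condition. The next two lemmas deal with this. The first is a barycentric retraction of the kind used in semialgebraic topology [DK].

**Lemma 4.2:** *Let $K_1,\dots,K_m$ be subpolyhedra of $K$. Some open neighbourhood of $F_{j-1}$ in $F_j$ strongly deformation retracts to $F_{j-1}$, preserving each $P(K_i,A)$. Moreover $F_{j-1}\subset F_j$ is a cofibration.*

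**Proof:** Triangulate $K$ with $A$ and the $K_i$ as subcomplexes, and order the vertices. The product triangulation of $K^j$ is invariant under permutations. The nongeneric tuples form a subcomplex $D$, and each $K^l$ is a union of open simplices. Call a simplex *good* if its interior lies in $K^l\cap D$.

Write $x\in K^l$ as $\sum t_\sigma\hat\sigma$, where the $\hat\sigma$ are the barycentres of a chain of simplices. Put
$$u=\sum_{\rho\not\subset D}t_\rho,\qquad a=\sum_{\rho\text{ good}}t_\rho,\qquad a_\sigma=\sum_{\rho\supseteq\sigma,\ \rho\text{ good}}t_\rho .$$
The largest simplex of the chain is either good or not in $D$. So $u+a>0$, and $u+a_\sigma>0$ whenever $t_\sigma>0$. Hence $t'_\sigma=t_\sigma a_\sigma/(a_\sigma+u)$, taken to be $0$ when $t_\sigma=0$, is continuous on $K^l$.

Where $a>0$, put $r(x)=\sum t'_\sigma\hat\sigma/\sum t'_\sigma$. This point is interior to the largest good simplex of the chain, and it equals $x$ if $x\in D$. Except for its endpoint, the segment from $x$ to $r(x)$ stays in the open simplex containing $x$. These segments therefore stay in $K^l$ and preserve every subcomplex. They commute with permutations, so they descend to the required deformation.

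The function $u/(u+a)$ also descends to $F_j$. It vanishes exactly on $F_{j-1}$, and it is less than $1$ exactly on our neighbourhood. This is the usual criterion for a cofibration [St]. ∎

**Lemma 4.3:** *Let $O_1,O_2,\dots\subset K$ be open sets with disjoint closures and polyhedral complements. The subspaces $P(K-O_i,A)$ form an excisive cover of $P(K,A)$.*

**Proof:** It suffices to show that the first $m$ of them cover $F_j$ excisively when $j<m$. We induct on $j$, starting from the point $F_0$. On the neighbourhood given by 4.2, the cover is excisive by induction and 2.4.

On $F_j-F_{j-1}$ the particles move continuously, and each configuration misses one of the sets $\overline{O_1},\dots,\overline{O_m}$. By 2.2 the cover is excisive on every open subset of $F_j-F_{j-1}$. Now apply 2.4. ∎

## §5 Stabilization and Scanning

Let $W$ be a smooth $n$-manifold without boundary. A *background* is a function $\eta:W\to L$ with closed discrete support. Let $P_\eta(W)$ consist of the functions that agree with $\eta$ outside a compact set. It is the direct limit of the spaces $P(W_m)$ over a compact exhaustion whose boundaries miss $\eta$, the maps adding successive portions of $\eta$. Define $P_\eta(K,A)$ in the same way for closed subsets of $W$.

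For $n\geq2$, juxtaposition makes $\pi=\pi_0P(I^n)$ a commutative monoid, where $I=[0,1]$. Any finite set of particles has a class in $\pi$, determined by its labels.

**Definition 5.1:** A background is *cofinal* if, in each component of $W$ and outside any compact set, every element of $\pi$ is a summand of the class of some finite set of its particles.

For example, each nonzero label may occur infinitely often in each component. Some such condition is necessary. If $L=\Lambda=\mathbb N^2$ and only the first colour is added, then $\pi_0P_\eta(\mathbb R^n)=\mathbb Z\times\mathbb N$, whereas $\pi_nX=\mathbb Z^2$.

After pushing away from $\partial M$, the space $Par(M-N)$ of [K, 7.1] is $P_\eta(W)$. Here $W=M-(N\cup\partial M)$, and the cofinal background $\eta$ is the sum of the added particles.

Choose a metric on $W$ and a continuous positive function $\varepsilon$ below the injectivity radius. Collapsing the complement of the $\varepsilon(x)$-ball about $x$ gives a map $W\to T_xW\cup\infty$. The *scan* $S(\xi)$ is the section whose value at $x$ is the image of $\xi$ under this map.

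For $K$ closed, put $K^+=\{x:\operatorname{dist}(x,K)<\varepsilon(x)\}$. Let $\Gamma_\eta(K,A)$ consist of the sections over $W-A^+$ that vanish outside $K^+$ and agree with $S(\eta)$ outside a compact set. It is topologized as a direct limit. Whenever $K$ contains the support of $\eta$, scanning is a map
$$S:P_\eta(K,A)\longrightarrow\Gamma_\eta(K,A),$$
strictly natural for inclusions of pairs. We usually drop $\eta$ from the notation.

Our sets $K$ and $A$ will be unions of boxes, handles and their faces, with corners rounded when convenient. We take $\varepsilon$ so small and slowly varying that the sets $K^+$ are regular neighbourhoods. Restriction of sections is then a fibration. Metrics and small radii can be interpolated. So, up to weak equivalence, $S$ depends only on the manifold $\overline{K-A}$, its intersection with $A$, and the background on it.

## §6 Cutting along a Hypersurface

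Let $K=V\cup H$, where $H$ is compact and $\Sigma=V\cap H$ is a compact hypersurface in $\partial V$. Fix a collar $\Sigma\times[0,2]\subset H$, with $\Sigma\times0=\Sigma$. We assume that $A$ is a product in the collar direction near $\Sigma$ and along $\Sigma\times[0,2)$. The background, if there is one, lies in $V$ away from $\Sigma$.

Denote by $S_V$, $S_K$ and $S_H$ the scanning maps of $(V,A)$, $(K,A)$ and $(K,V\cup A)$. The last of these is equivalent to the scanning map of $(H,\Sigma\cup A)$.

**Proposition 6.1:** *Suppose that $S_H$ is a weak equivalence.*

*(a) If $S_V$ is a homology equivalence, or a weak equivalence, then so is $S_K$.*

*(b) Suppose that $H=\Sigma\times[0,2]$, that $\Sigma\times2\subset A$, and that $S_K$ is a weak equivalence. Suppose also that, for $0<t<2$ and every configuration $b$ in $\Sigma\times(0,t]$, the map*
$$+\,b:P(V,A)\longrightarrow P(V\cup\Sigma\times[0,t],A)\tag{6.2}$$
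*is a homology equivalence. Then $S_V$ is a homology equivalence.*

**Proof:** Put $E=P(K,A)$ and $B=P(K,V\cup A)$, and let $p:E\to B$ forget the particles in $V$. Pull back the fibration $\Gamma(K,A)\to\Gamma(K,V\cup A)$ along $S_H$, obtaining a fibration $E'\to B$. Then $S_K$ factors as
$$E\xrightarrow{\ f\ }E'\longrightarrow\Gamma(K,A).$$
Here $f$ is a map over $B$, and the second arrow is a weak equivalence. For any space $Z$ over $B$, write $f_Z$ for the base change of $f$ to $Z$.

*The cover.* Choose $0<s_1<t_1<s_2<t_2<\dots<1$, and let $O_i=\Sigma\times(s_i,t_i)$. Write $K-O_i=V_i\sqcup H_i$, where $V_i=V\cup\Sigma\times[0,s_i]$. Let $B_i\subset B$ consist of the configurations that miss $O_i$.

By 4.3 the $B_i$ form an excisive cover, and so do their preimages in $E$. (If there is a background, pass to the direct limit.) By 2.3 their preimages in $E'$ do too, and all three covers remain excisive after pullback along a fibration $Z\to B$.

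*The pieces.* Fix $J$, let $i=\min J$, and let $C_J\subset B_J$ consist of the configurations supported in $H_i$. Then
$$B_J=P(V_i,V\cup A)\times C_J,\qquad p^{-1}B_J=P(V_i,A)\times C_J,\qquad p^{-1}C_J=P(V,A)\times C_J .$$
Sliding particles towards $V$ contracts $P(V_i,V\cup A)$. It also shows that $P(V,A)\subset P(V_i,A)$ is a homotopy equivalence. So $f_{B_J}$ is equivalent to $f_{C_J}$. By 2.3 this persists after pullback along a fibration $Z\to B$.

Now $f_{C_J}$ is a map of fibrations, the first of them trivial. Its fibre maps $f_b:\zeta\mapsto S(\zeta+b)$ are all equivalent to $S_V$. Indeed, if $b$ lies outside $\Sigma\times[0,1)$, then the scans of $\zeta$ and $b$ have disjoint supports, and $f_b$ is $S_V$ itself. Any other $b$ can be slid to such a position within $P(H_i,A)$, over which $p$ is still a product.

*Part (a).* If $S_V$ is a homology equivalence, then so is every $f_{B_J}$ by 2.6, and so is $f$ by 2.5. For weak equivalences, use the five lemma and 2.4 instead.

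*Part (b).* Suppose the conclusion fails, and let $d$ be least with $H_d(S_V)\neq0$. Let $Z\to B$ be the path fibration, and let $Z_J$ be the preimage of $B_J$. For a path component $c$ of $Z_J$, put $h(c)=H_d(f_c)$, and choose a point of $c$ lying over some $b\in C_J$.

By 2.6, $H_r(f_c)=0$ for $r<d$, and $H_d(f_b)\to h(c)$ is onto. So 2.5 gives
$$H_d(f_Z)=\operatorname{coker}\Big(\bigoplus_{i<j}\ \bigoplus_{c\subset Z_i\cap Z_j}h(c)\longrightarrow\bigoplus_i\ \bigoplus_{c\subset Z_i}h(c)\Big).\tag{6.3}$$

Let $i$ be any element of $J$. Pushing towards $\Sigma\times2$ contracts $P(H_i,A)$, so $B_i$ is contractible. Hence the fibre of $E'$ over $b$ is weakly equivalent to the part of $E'$ over $B_i$. The inclusion $p^{-1}(b)\subset p^{-1}B_i$ is a homology equivalence by 6.2. The composite
$$H_d(f_b)\twoheadrightarrow h(c)\longrightarrow H_d(f_{B_i})$$
is therefore an isomorphism, and so both of its arrows are isomorphisms.

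It follows that $h(c)\cong H_d(S_V)$, and that each inclusion of components $c\subset c'$ induces an isomorphism $h(c)\to h(c')$. These isomorphisms glue the groups $h(c)$ into a local system on $\bigcup\mathrm{Sing}\,Z_i$, whose $H_0$ is the cokernel 6.3. Since $Z$ is contractible, the system is constant. Thus $H_d(f_Z)\cong H_d(S_V)\neq0$. But $f$ is a weak equivalence, and hence so is $f_Z$ by 2.3. This is a contradiction. ∎

## §7 Proof of Theorems 1.1 and 1.2

### Cubes

Let $Q_k$ be the pair $(I^n,\partial I^k\times I^{n-k})$, without background. Then $\Gamma(Q_k)\simeq\Omega^{n-k}X$.

**Proposition 7.1:** *Scanning is a weak equivalence for $Q_k$ when $1\le k\le n$. In particular, $X$ is $(n-1)$-connected.*

**Proof:** For $k=n$, evaluation at the centre identifies $S$ with the map that collapses the complement of a small ball. Enlarging the ball deforms this map to the homeomorphism $P(I^n,\partial I^n)\cong X$.

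Assume the result for some $k\ge2$. Let $V=I^n$, and let $H$ be a box attached along the face $x_k=1$. Let $A$ consist of the far face of $H$ and the sides $x_i\in\{0,1\}$, $i<k$, of $K=V\cup H$. Then $S_V$ and $S_H$ are the scanning maps of $Q_{k-1}$ and $Q_k$.

Pushing into the far face contracts $P(K,A)$, and $\Gamma(K,A)$ is a space of based paths. So $S_K$ is a weak equivalence. The map 6.2 is a homotopy equivalence because $b$ can be slid sideways into $A$. By 6.1(b), $S_V$ is a homology equivalence. Its source and target are H-spaces under juxtaposition in the last coordinate, so 2.7 completes the induction.

Finally, $\pi_{n-k}X=\pi_0P(Q_k)$ is trivial for $k\ge1$, since all particles can be pushed out through a side. ∎

### Balls

Let $n\geq 2$. Let $V\subset W$ be closed and exhausted by $n$-balls $V_1\subset V_2\subset\cdots$ whose boundaries miss $\eta$. Suppose that $\eta$ lies in $V$ and is cofinal there, and that $\partial V_1\cap\partial V$ contains an $(n-1)$-disc $\Sigma$.

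**Proposition 7.2:** *The map $S:P(V)\to\Gamma(V)$ is a homology equivalence.*

**Proof:** Attach $H=\Sigma\times[0,2]$ and put $A=\Sigma\times2$. Then $S_H$ is the scanning map of $Q_1$. As in 7.1, $P(K,A)$ and $\Gamma(K,A)$ are direct limits of contractible spaces. It remains to check 6.2.

Juxtaposition makes $R=H_*P(I^n)$ a $\pi$-module. Orient $K$. This identifies $R$ with the homology of $P(V_m)$ and of $P(V_m\cup\Sigma\times[0,t])$, since orientation-preserving embeddings of $I^n$ in a ball are isotopic.

Consider the map that includes one ball in a larger one and adds some particles outside the first. It acts on $R$ by the class of those particles. To see this, shrink the first ball and move the new particles to a standard position in its complement, which is possible because $n\ge2$.

So $H_*P(V)$ is the direct limit of $R$ under the classes of the successive portions of $\eta$. By cofinality this limit is $R[\pi^{-1}]$. The map 6.2 acts on it by the class of $b$, which is invertible. ∎

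### Open manifolds

**Theorem 7.3:** *Let $n\ge2$, let $W$ have no compact component, and let $\eta$ be cofinal. Then $S:P_\eta(W)\to\Gamma_\eta(W)$ is a homology equivalence.*

**Proof:** Both sides are direct limits of finite products over the components, so assume that $W$ is connected. Choose a smooth triangulation with the particles of $\eta$ among its vertices. The associated handle decomposition has one $k$-handle for each $k$-simplex.

Let $V$ be the union of the $0$-handles and the $1$-handles of a maximal tree. Finite subtrees exhaust $V$ by balls, so 7.2 applies to $V$.

Attach the remaining handles one at a time, each after the handles of its faces. Each has index $k\ge1$, and together with its attaching region it is a copy of $Q_k$. By 7.1 and 6.1(a), scanning remains a homology equivalence at every stage.

The decomposition is locally finite, so one function $\varepsilon$ serves throughout, and every compact set lies in some stage. Pass to the direct limit. ∎

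Now put $N'=N\cup\partial M$ and $W=M-N'$. Since $M$ is connected and $N'\ne\emptyset$, the manifold $W$ has no compact component. Theorem 1.1 follows from 7.3 and the next lemma.

**Lemma 7.4:** *There are weak equivalences $\Gamma_\eta(W)\simeq\Gamma_0(W)\to\mathrm{Sec}(M,N';X)$.*

**Proof:** The manifold $W$ has the homotopy type of an $(n-1)$-complex, and $X$ is $(n-1)$-connected. So $S(\eta)$ is homotopic to the zero section. Restriction of sections to their germs at infinity is a fibration of singular complexes, being a direct limit of fibrations. Its fibres over $S(\eta)$ and $0$ are $\Gamma_\eta(W)$ and $\Gamma_0(W)$, which are therefore equivalent.

The space $\Gamma_0(W)$ consists of the sections that vanish *near* $N'$. A compact family of sections vanishing *on* $N'$ takes its values in some $F_j\subset X$. By 4.2 there is a based homotopy $\rho_t$ of $F_j$, with $\rho_0=\mathrm{id}$, such that $\rho_1$ collapses a neighbourhood of the base point.

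Given a bump function $\lambda$ supported in a trivializing chart, deform each section by $s(x)\mapsto\rho_{t\lambda(x)}(s(x))$. This destroys no zeros. At $t=1$ the family vanishes near $N'\cap\operatorname{int}\{\lambda=1\}$. Finitely many such steps deform the family into $\Gamma_0(W)$, and any subfamily already in $\Gamma_0(W)$ stays there. ∎

### Abelian fundamental groups

**Proof of Theorem 1.2:** The hypothesis says that every commutator of loops in $P(I^n)$ dies after some element of $\pi$ is added. So the space $P(V)$ of 7.2 has abelian fundamental groups. We show that it is simple. Since $\Gamma(V)\simeq\Omega^nX$, fact 2.7 then makes 7.2 a weak equivalence, and 6.1(a) does the same for 7.3.

Take $\gamma\in\pi_1(P(V_m),\xi)$ and $\alpha\in\pi_r(P(V_m),\xi)$. By cofinality, $P(V_m)\to P(V)$ is homotopic to $\mu(-,\xi)$. Here $\mu:P(V_m)^2\to P(V)$ places two configurations in disjoint balls, beside a fixed configuration.

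Exchanging the two balls by an isotopy gives a loop $\beta$ with $\mu(\alpha,\xi)=\beta\cdot\mu(\xi,\alpha)$. The loop $\mu(\gamma,\xi)$ acts trivially on $\mu(\xi,\alpha)$, since they come from different factors. It also commutes with $\beta$. Hence it acts trivially on $\mu(\alpha,\xi)$. ∎

**Remark 7.5** (Dimension one): Let $W=\mathbb R$, with particles of two colours $a,b$ that are never allowed to meet. Then $X\simeq S^1\vee S^1$, and the components of the section space form the free group on $a$ and $b$. For any background, scanning reaches only elements $u^{-1}wv^{-1}$ with $u,v,w$ positive words. It therefore misses $ab^{-1}a$, and 1.1 fails.

For a general functor, suppose that $\eta$ tends to one end of $\mathbb R$, and let $V$ be a half-line containing it. Then *scanning is a homology equivalence if and only if adding any particle at the other end is a homology equivalence of $P_\eta(V)$.* Sufficiency is 6.1(b), and 7.4 identifies the target as before. Necessity holds because the corresponding map of section spaces is an equivalence. Backgrounds tending to both ends give direct limits of these cases.
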